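\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\AO}{\mathrm{AO}}
\newcommand{\one}{\mathbf 1}
\newcommand{\CZ}{F^{\mathrm{CZ}}}

\title{Sources, sinks, and the nonnegative $e$-coefficients\\ of claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_G=\sum c_\lambda e_\lambda$ be the chromatic symmetric function of a
vertex-weighted graph. Extending a theorem of Stanley, Crew and Zhang evaluated the
sum of the $c_\lambda$ over all $\lambda$ whose column lengths begin with a
``maximal'' partition followed by one arbitrary column. We extend their theorem to
two arbitrary columns by counting sources together with sinks. For unweighted
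claw-free graphs we prove that these sums are nonnegative, by a subtraction-free
formula. We also prove that $c_\lambda\ge0$ for all claw-free graphs if and only if
$\lambda_2\le2$, which answers a question of Kravitz. Together these results determine
exactly which of the sums considered by Crew and Zhang are nonnegative on all
claw-free graphs. Finally we settle the Crew--Zhang conjecture: it is true for
claw-free graphs and false in general, and we give a corrected formula valid for all
weighted graphs.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with weights $w:V\to\mathbb Z_{>0}$. Put
$n=|V|$, $w(S)=\sum_{v\in S}w(v)$ and $d=w(V)$. The chromatic symmetric function
\cite{St95,CS} is
\[
X_G=\sum_{\kappa\text{ proper}}\ \prod_{v\in V}\xi_{\kappa(v)}^{w(v)}
   =\sum_{\lambda\vdash d}c_\lambda(G)\,e_\lambda .
\]
Let $\lambda'$ be the conjugate of $\lambda$; partitions are padded with zeros when
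needed. For a sequence $\nu=(\nu_1,\dots,\nu_k)$ put
\[
\sigma_\nu(G)=\sum_{\lambda:\ \lambda'_1=\nu_1,\dots,\lambda'_k=\nu_k}c_\lambda(G).
\]
A graph is \emph{claw-free} if it has no induced $K_{1,3}$. Claw-free graphs are
always unweighted ($w\equiv1$) in this paper.

Let $\AO(G)$ be the set of acyclic orientations of $G$. An isolated vertex counts as
both a sink and a source. For $\gamma\in\AO(G)$, the \emph{level} $L_i=L_i(\gamma)$ is
the set of sinks after $L_1,\dots,L_{i-1}$ have been deleted.

Following \cite{CZ}, a partition $\mu=(\mu_1,\dots,\mu_\ell)$ is \emph{maximal} for
$G$ if it has the following property. Whenever disjoint stable sets have weights
$\rho_1\ge\rho_2\ge\cdots$ with $\rho_1+\dots+\rho_i\ge\mu_1+\dots+\mu_i$ for all
$i\le\ell$, we have $\rho_i=\mu_i$ for all $i\le \ell$. The empty partition is always
maximal.

\subsection*{Previous results}

For unweighted graphs, Stanley \cite[Theorems 3.3 and 3.4]{St95} showed that
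$\sigma_i$ counts acyclic orientations with $i$ sinks, and evaluated $\sigma_{\mu,i}$
for maximal $\mu$. Crew and Spirkl \cite{CS} extended the first result to weighted
graphs. The main theorem of Crew and Zhang \cite[\S3.3]{CZ} extends the second. It
evaluates $\sigma_{i,j}$ only when $i$ is at least the largest weight of a stable set.
Crew and Zhang conjectured a signed formula for $\sigma_{i,j}$ in a wider range, which
includes all $i,j$ when $G$ is claw-free \cite[\S4]{CZ}. They proved it for weighted
edgeless graphs and for a weighted edge.

On the side of positivity, all $c_\lambda$ are nonnegative for claw-free
incomparability graphs (Hikita \cite{Hi}) and for proper circular arc graphs (Vailaya
\cite{Va}). General claw-free graphs need not even be Schur positive
(Matherne--Morales \cite{MM}, Prajapati \cite{Pr}). Kravitz \cite{Kr} proved that
$c_\lambda(G)\ge0$ for all unweighted graphs if and only if $\lambda_2\le1$, and asked
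for the corresponding classification for claw-free graphs \cite[\S1.2]{Kr}.

\subsection*{New results}

Let $\AO_\mu(G)$ be the set of $\gamma\in\AO(G)$ with $w(L_i)=\mu_i$ for $i\le\ell$.
For such $\gamma$, let $\bar\gamma$ be the oriented graph left after deleting
$L_1,\dots,L_\ell$.

\begin{theorem}\label{thm:A}
For every weighted graph $G$ and every maximal $\mu$, possibly empty,
\begin{multline*}
\sum_{i\ge j\ge0}\sigma_{\mu,i,j}(G)\,(\eta+\theta-1)^{i-j}(\eta\theta)^j\\
=\sum_{\gamma\in\AO_\mu(G)}\ \prod_{v\in\bar\gamma}(-1)^{w(v)-1}
\Bigl(1-\one(v\text{ sink})(1-\eta)^{w(v)}-\one(v\text{ source})(1-\theta)^{w(v)}\Bigr),
\end{multline*}
where sinks and sources are those of $\bar\gamma$.
\end{theorem}

Since $\eta+\theta-1$ and $\eta\theta$ are algebraically independent, this determines
every $\sigma_{\mu,i,j}$. Setting $\theta=1$ and taking the coefficient of $\eta^i$
gives the main theorem of \cite{CZ}. Taking $\mu=\varnothing$ gives every
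$\sigma_{i,j}$, with no hypothesis. If in addition $G$ is unweighted and has no
isolated vertices, the right side is
$\sum_\gamma\eta^{\#\text{sinks}}\theta^{\#\text{sources}}$.

Theorem \ref{thm:A} does not reveal the signs of these sums. Our main result
determines which signs are forced for claw-free graphs.

\begin{theorem}\label{thm:B}
Let $\lambda$ and $\nu$ be partitions.
\begin{enumerate}
\item[(a)] $c_\lambda(G)\ge0$ for all claw-free $G$ on $|\lambda|$ vertices if and only
if $\lambda_2\le2$.
\item[(b)] $\sigma_\nu(G)\ge0$ for all claw-free $G$ if and only if $\nu_3\le1$. In
particular, $\sigma_{i,j}(G)\ge0$ for all $i,j$ and all claw-free $G$.
\item[(c)] If $G$ is claw-free, $\mu$ is maximal for $G$ and $\nu_3\le1$, then
$\sigma_{\mu,\nu}(G)\ge0$.
\end{enumerate}
\end{theorem}

Part (a) answers Kravitz's question. The inequality $\sigma_{i,j}\ge0$ does not follow
from (a), since $\sigma_{i,j}$ can contain negative terms. The claw has
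$\sigma_{2,2}=-2$, so a graph is claw-free exactly when all its induced subgraphs have
all $\sigma_{i,j}\ge0$.

The inequality comes from an explicit formula. Define
\[
F_G=(-1)^{d-n}\sum_{i\ge j\ge0}\sigma_{i,j}(G)\,x^iy^j,\qquad u=xy .
\]
For $Q\subseteq V$, let $N(Q)$ be the set of vertices with a neighbour in $Q$. Let
$T(Q)$ be the set of vertices adjacent to both ends of some edge of $G[Q]$. We will
often use the fact that a triangle-free induced subgraph of a claw-free graph has
maximum degree at most $2$, so that its components are paths and cycles.

\begin{theorem}\label{thm:C}
Let $G$ be claw-free with no isolated vertices. Then
\[
F_G=\sum_{Q\subseteq V:\ G[Q]\text{ triangle-free}} o(Q)\,P_Q .
\]
Here $o(Q)$ is the number of acyclic orientations of $G-Q$ with all sinks in $N(Q)$
and all sources in $T(Q)$, and $P_Q$ is the product over the components of $G[Q]$ of
\[
\begin{cases}
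1+x&\text{for a single vertex},\\[2pt]
\sum_{k\ge1}\Bigl(2\binom{m-2}{2k-2}+(1+x)\binom{m-2}{2k-1}\Bigr)u^k
   &\text{for a path on $m\ge2$ vertices},\\[4pt]
\sum_{k\ge1}2\binom m{2k}u^k&\text{for a cycle on $m$ vertices}.
\end{cases}
\]
\end{theorem}

Adding an isolated vertex multiplies $F_G$ by $x$. Hence
$F_G\in\mathbb Z_{\ge0}[x,u]$ for every claw-free $G$.

\begin{corollary}\label{cor:schur}
If $G$ is claw-free and $\lambda_3\le1$, then the Schur coefficient $[s_\lambda]X_G$ is
nonnegative.
\end{corollary}

This was known for hooks \cite{Ka} and for two-row shapes (see \cite{LLYZ}).

The Crew--Zhang conjecture, recalled in Section \ref{sec:conj}, proposes a formula for
$\sigma_{m,j}(G)$ whenever the integer $m$ is ``$s$-allowable'' in $G$.

\begin{theorem}\label{thm:D}
The conjectured formula for $\sigma_{m,j}(G)$ holds whenever all of $1,\dots,m$ are
$s$-allowable in the weighted graph $G$. In particular it holds for all claw-free
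graphs and all $m,j$. The conjecture as stated is false, even for connected unweighted
graphs.
\end{theorem}

Proposition \ref{prop:drop} is a corrected formula that needs no hypothesis.

\paragraph{Credit for methods.}
Section \ref{sec:tools} uses standard ideas: Cartier--Foata inversion \cite{CF},
Stanley's product of independence polynomials \cite{St98}, their combination by
Bernardi and Nadeau \cite{BN}, and inclusion--exclusion on sources and sinks as in
Gessel \cite{Ge}. The key identity \eqref{eq:key} is in the spirit of the
Christoffel--Darboux identities of Heilmann--Lieb \cite{HL} and Bencs \cite{Be}. The
shape of Proposition \ref{prop:drop} is suggested by the ``weight-drop'' rule of
\cite{CZ}.

\section{Generating functions}\label{sec:tools}

We work in $K[z_v:v\in V]/(z_v^2:v\in V)$, where $K$ is a commutative
$\mathbb Q$-algebra, and write $z^U=\prod_{v\in U}z_v$. For a family $\mathbf a=(a_v)$
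in $K$ put
\[
I(\mathbf a)=\sum_{S\text{ stable}}\ \prod_{v\in S}(-a_vz_v).
\]
We use three special cases:
\[
I\ \text{ for }a_v=1,\qquad I_W\ \text{ for }a_v=\one(v\notin W),\qquad
J(t)\ \text{ for }a_v=(-t)^{w(v)}.
\]
Thus $J(-1)=I$. For unweighted graphs, $J(t)=\sum_{S\text{ stable}}t^{|S|}z^S$.

\begin{lemma}\label{lem:two}
For every $U\subseteq V$,
\[
[z^U]\frac{I(\mathbf a)I(\mathbf b)}{I}
=\sum_{\gamma\in\AO(G[U])}\ \prod_{v\in U}
\bigl(1-a_v\one(v\text{ sink})-b_v\one(v\text{ source})\bigr).
\]
\end{lemma}

\begin{proof}
Expanding the product amounts to choosing a set $A$ of sinks and a disjoint set $B$ of
sources. Both are stable. For given disjoint stable $A,B\subseteq U$, the acyclic
orientations in which $A$ consists of sinks and $B$ of sources correspond bijectively,
by restriction, to those of $G[U\setminus(A\cup B)]$. So the right side is
$[z^U]I(\mathbf a)I(\mathbf b)\mathcal A$, where $\mathcal A=\sum_W|\AO(G[W])|z^W$.
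Now take $a_v=1$ and $b_v=0$. Every nonempty acyclic orientation has a sink, so
$I\mathcal A=1$.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $\varphi$ be the homomorphism from symmetric functions to $K$ defined by
$\sum_{m\ge0}\varphi(e_m)t^m=(1+\alpha_1t)\cdots(1+\alpha_kt)/(1-t)$. Then
\[
(-1)^{d-n}\varphi(X_G)=[z^V]\,J(\alpha_1)\cdots J(\alpha_k)/I .
\]
\end{lemma}

\begin{proof}
Since $J(t)-1$ is nilpotent, $\log J(t)=\sum_{m\ge1}g_mt^m$ is a finite sum. Listing
colour classes gives
\[
\sum_U(-1)^{w(U)-|U|}X_{G[U]}\,z^U=\prod_iJ(\xi_i)=\exp\sum_mg_mp_m .
\]
The identity $\log\sum_m e_mt^m=\sum_m(-1)^{m-1}p_mt^m/m$ gives
$\varphi(p_m)=\alpha_1^m+\dots+\alpha_k^m-(-1)^m$. Hence $\varphi$ sends the
exponential to $J(\alpha_1)\cdots J(\alpha_k)/J(-1)$.
\end{proof}

From now on $\alpha,\beta$ are indeterminates, and
\begin{gather*}
\eta=1+\alpha,\qquad \theta=1+\beta,\qquad r=\alpha+\beta,\qquad q=\alpha\beta,\\
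x=1+r=\eta+\theta-1,\qquad u=xy=x+q=\eta\theta .
\end{gather*}
We have $(1+\alpha t)(1+\beta t)/(1-t)=1+xt+ut^2+ut^3+\cdots$. The corresponding
$\varphi$ therefore sends $e_\lambda$ to $x^{\lambda'_1}y^{\lambda'_2}$, and
Lemma \ref{lem:spec} gives
\begin{equation}\label{eq:F}
F_G=[z^V]\,J(\alpha)J(\beta)/I .
\end{equation}

\section{Proof of Theorem \ref{thm:A}}

For $\mu=\varnothing$, combine \eqref{eq:F} with Lemma \ref{lem:two}.

For general maximal $\mu$, let $\mathcal S$ be the set of tuples $(S_1,\dots,S_\ell)$
of disjoint stable sets with $w(S_i)=\mu_i$. Let $\bar\lambda$ be $\lambda$ with its
first $\ell$ columns removed. We claim that
\begin{equation}\label{eq:peel}
\sum_{\lambda:\ \lambda'_i=\mu_i\ (i\le\ell)}c_\lambda(G)\,e_{\bar\lambda}
=\sum_{(S_i)\in\mathcal S}X_{G-(S_1\cup\dots\cup S_\ell)} .
\end{equation}
The right side is the coefficient of $\xi_1^{\mu_1}\cdots\xi_\ell^{\mu_\ell}$ in $X_G$,
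viewed as a symmetric function of the remaining variables.

Suppose that $c_\lambda\ne0$ and that $e_\lambda$ contributes to this coefficient. A
monomial of $e_\lambda$ has degree at most
$\sum_k\min(\lambda_k,i)=\lambda'_1+\dots+\lambda'_i$ in $\xi_1,\dots,\xi_i$. By
triangularity between the bases $e$ and $m$, some $\rho$ with $[m_\rho]X_G\ne0$
dominates $\lambda'$. Hence
\[
\mu_1+\dots+\mu_i\le\lambda'_1+\dots+\lambda'_i\le\rho_1+\dots+\rho_i
\qquad(i\le\ell).
\]
Maximality forces equality throughout, so $\lambda'_i=\mu_i$ for $i\le\ell$. For such
$\lambda$, each factor $e_{\lambda_k}$ must use exactly the first
$\min(\lambda_k,\ell)$ of the variables $\xi_1,\dots,\xi_\ell$. So $e_\lambda$
contributes $e_{\bar\lambda}$, which proves \eqref{eq:peel}.

Now let $(S_i)\in\mathcal S$. Every vertex $v\notin S_1\cup\dots\cup S_i$ has a
neighbour in $S_i$. Otherwise we could move $v$ into $S_i$, which increases the $i$th
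partial sum of the weights and decreases none. Sorting the weights decreases no partial
sum either, so this would contradict maximality.

Take any acyclic orientation of $G-\bigcup S_i$. Direct each remaining edge towards
the first set $S_i$ that it meets. By the previous paragraph the result has $L_i=S_i$
for $i\le\ell$. Every element of $\AO_\mu(G)$ arises exactly once in this way. Apply
$e_\lambda\mapsto x^{\lambda'_1}y^{\lambda'_2}$ to \eqref{eq:peel}, and use the case
$\mu=\varnothing$ for each term on the right. This gives the theorem. \qed

\section{Two columns in claw-free graphs}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show that every claw-free graph satisfies
\begin{equation}\label{eq:key}
J(\alpha)J(\beta)=\sum_{Q:\ G[Q]\text{ triangle-free}}P_Q\,z^Q\,I_{N(Q)}\,I_{T(Q)} .
\end{equation}
This suffices. Divide by $I$, take the coefficient of $z^V$, and apply
Lemma \ref{lem:two} with $U=V\setminus Q$. The factor of a vertex $v$ is
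\[
1-\one(v\text{ is a sink outside }N(Q))-\one(v\text{ is a source outside }T(Q)).
\]
The two events cannot both occur, as $v$ would then be isolated in $G$. Hence
$[z^{V\setminus Q}]I_{N(Q)}I_{T(Q)}/I=o(Q)$, and the theorem follows from \eqref{eq:F}.

\smallskip
\emph{An interpretation of $P_Q$.}
Let $A,B$ be disjoint stable sets in a graph $H$ of maximum degree at most $2$. Call a
component $R$ of $H-(A\cup B)$ a \emph{bridge} if it has a neighbour in $A$ and a
neighbour in $B$. A bridge is the interior of a path from $A$ to $B$, and all its
vertices have degree $2$ in $H$. We claim that
\begin{equation}\label{eq:PQ}
P_Q=\sum_{(A,B)}\eta^{|A|}\theta^{|B|},
\end{equation}
summed over disjoint stable $A,B\subseteq Q$ such that every component of
$G[Q]-(A\cup B)$ is a bridge.

To see this, call the vertices of $A\cup B$ marked. On a path component of $G[Q]$, the
condition says that the ends are marked and that the marks alternate between $A$ and
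$B$. On a cycle it says that there is a positive even number of marks and that they
alternate. Choosing the marked positions, and using $\eta\theta=u$ and
$\eta+\theta=1+x$, gives the factors in the statement.

\smallskip
\emph{Proof of \eqref{eq:key}.}
We compare coefficients of $z^U$. On the left we get
$\sum(\eta-1)^{|S_1|}(\theta-1)^{|S_2|}$ over all proper $2$-colourings
$U=S_1\sqcup S_2$. On the right we get $\sum(-1)^{|Y|+|Z|}P_Q$ over all decompositions
$U=Q\sqcup Y\sqcup Z$ such that
\[
G[Q]\text{ is triangle-free},\qquad Y,Z\text{ are stable},\qquad
Y\cap N(Q)=\varnothing,\qquad Z\cap T(Q)=\varnothing .
\]

Suppose that $G[U]$ contains a triangle. Then the left side is zero. In a
decomposition, the triangle has at most one vertex in each of $Y$ and $Z$, so it meets
$Q$, and therefore it misses $Y$. Then it lies in $Q$, or it has two vertices in $Q$
and one in $Z\cap T(Q)$. Both are forbidden, so the right side is also zero.

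Suppose that $G[U]$ is triangle-free. Then it has maximum degree at most $2$, and the
first and last conditions above hold automatically. Expand the left side binomially by
choosing $A\subseteq S_1$ and $B\subseteq S_2$. Expand the right side by
\eqref{eq:PQ}. Fix disjoint stable $A,B\subseteq U$, and let $R$ run over the
components of $G[U]-(A\cup B)$.

On the left, the term of $(A,B)$ is
\[
\eta^{|A|}\theta^{|B|}\prod_R(-1)^{|R|}f(R),
\]
where $f(R)$ counts the proper $2$-colourings of $R$ compatible with colour $1$ on $A$
and colour $2$ on $B$.

On the right, a bridge in $G[Q]$ is a whole component $R$, because its vertices
already have degree $2$ in $G[Q]$. So $Q$ is the union of $A\cup B$ with an arbitrary
set of bridges $R$, and the term of $(A,B)$ is
\[
\eta^{|A|}\theta^{|B|}\prod_R\bigl(\one(R\text{ is a bridge})+(-1)^{|R|}f_0(R)\bigr).
\]
Here $f_0(R)$ counts the splittings of $R$ into stable sets $Y,Z$ with every neighbour
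of $A\cup B$ in $Z$.

If $R$ is not a bridge, then $f(R)=f_0(R)$. If $R$ is a bridge with $k$ vertices, then
$f(R)=\one(k\text{ even})$ and $f_0(R)=\one(k\text{ odd})$, and
\[
(-1)^k\one(k\text{ even})=1+(-1)^k\one(k\text{ odd}).
\]
So the two products agree factor by factor.
\end{proof}

For example, let $G$ be the net, a triangle with one leaf at each vertex. Only three
sets $Q$ have $o(Q)\ne0$. They are the complements of single triangle vertices, and
each has $o(Q)=1$. So $F_G=3(1+x)\bigl((4+2x)u+2u^2\bigr)$. This gives
$\sigma_{2,2}=6$, although $c_{(3,3)}=-6$.

\begin{proof}[Proof of Corollary \ref{cor:schur}]
An edgeless graph has $X_G=e_1^n$, which is Schur positive. So assume that $G$ has an
edge. Then $[s_{(n)}]X_G=c_{(1^n)}=0$.

The homomorphism used in \eqref{eq:F} sends $s_\lambda$ to the hook Schur function in
the alphabets $(\alpha,\beta)$ and $(1)$. By the vanishing and factorization theorems
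of Berele and Regev \cite{BR}, this function is $0$ if $\lambda_3\ge2$, and is
$(1+\alpha)(1+\beta)s_{(\lambda_1-1,\lambda_2-1)}(\alpha,\beta)$ if
$\lambda_2\ge1\ge\lambda_3$. Therefore
\[
F_G/u=\sum_{\lambda\vdash n:\ \lambda_2\ge1\ge\lambda_3}
\bigl([s_\lambda]X_G\bigr)\,s_{(\lambda_1-1,\lambda_2-1)}(\alpha,\beta),
\]
and distinct $\lambda$ give distinct Schur polynomials. By Theorem \ref{thm:C},
$F_G/u\in\mathbb Z_{\ge0}[x,u]\subseteq\mathbb Z_{\ge0}[\alpha+\beta,\alpha\beta]$.
So $F_G/u$ is Schur positive in $\alpha,\beta$.
\end{proof}

\section{An unconditional weight-drop formula}

In this section $G$ is any weighted graph. For $m\ge1$ put
$\psi_m=1-(-\alpha)^m-(-\beta)^m$, so that $\psi_1=x$. The matrix
$\left(\begin{smallmatrix}1&-xy\\1&-x\end{smallmatrix}\right)$ has trace $-r$ and
determinant $q$, so its eigenvalues are $-\alpha$ and $-\beta$. Expanding the trace of
its $m$th power recovers the necklace formula of \cite[\S4.3]{CZ}:
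\begin{equation}\label{eq:neck}
\psi_m=\sum_{\varnothing\ne S\subseteq\mathbb Z/m}(-1)^{|S|-1}x^{|S|}y^{\mathrm{arc}(S)},
\qquad \mathrm{arc}(S)=\#\{i\notin S:i+1\in S\}.
\end{equation}

Call a pair $(A,B)$ of disjoint stable sets \emph{linked} if $G[A\cup B]$ has no
isolated vertex. Its \emph{components} $(A_i,B_i)$ are those of $G[A\cup B]$. Define
$h(A,B)=\prod_ih(A_i,B_i)$, where for a connected pair
\[
h(A,B)=(-1)^{|A|+|B|}\cdot
\begin{cases}
q^{w(A)}&\text{if }w(A)\le w(B),\\
-\,q^{w(B)}\,\psi_{w(A)-w(B)}&\text{if }w(A)>w(B).
\end{cases}
\]
For $B\subseteq L_2(\gamma)$ put $N_\gamma(B)=N(B)\cap L_1(\gamma)$. The pair
$(N_\gamma(B),B)$ is linked.

\begin{proposition}\label{prop:drop}
For every weighted graph,
\[
F_G=\sum_{\gamma\in\AO(G)}\ \sum_{B\subseteq L_2(\gamma)}h(N_\gamma(B),B)
\prod_{v\in L_1(\gamma)\setminus N_\gamma(B)}\psi_{w(v)} .
\]
\end{proposition}

\begin{proof}
The coefficient $[z^U]J(\alpha)J(\beta)$ vanishes unless $G[U]$ is bipartite, and then
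it is a product over the components of $G[U]$. An isolated vertex $v$ contributes
$\psi_{w(v)}-1$. A larger component with sides $A,B$ contributes
\[
(-1)^{|A|+|B|}\bigl((-\alpha)^{w(A)}(-\beta)^{w(B)}+(-\alpha)^{w(B)}(-\beta)^{w(A)}\bigr)
=h(A,B)+h(B,A).
\]
Consequently
\begin{equation}\label{eq:linked}
J(\alpha)J(\beta)=\sum_{(A,B)\text{ linked}}h(A,B)\,z^{A\cup B}\,I(\mathbf a^{A,B}),
\qquad a^{A,B}_v=(1-\psi_{w(v)})\,\one(v\notin N(A\cup B)).
\end{equation}
By \eqref{eq:F} and Lemma \ref{lem:two} with $\mathbf b=0$,
\[
F_G=\sum_{(A,B)\text{ linked}}h(A,B)\sum_{\gamma'\in\AO(G-(A\cup B))}\
\prod_{\substack{v\text{ sink of }\gamma'\\ v\notin N(A\cup B)}}\psi_{w(v)} .
\]

Extend $\gamma'$ to $\gamma\in\AO(G)$ by directing all edges at $A$ into $A$, and all
other edges at $B$ into $B$. Then $B\subseteq L_2(\gamma)$ and $A=N_\gamma(B)$. The set
$L_1(\gamma)\setminus A$ consists of the sinks of $\gamma'$ outside $N(A\cup B)$.
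Conversely, if $B\subseteq L_2(\gamma)$, then every edge directed out of $B$ ends in
$N_\gamma(B)$. So each pair $(\gamma,B)$ arises exactly once.
\end{proof}

\section{Partitions with one long row}

Fix a vertex $v_0$ and $\gamma\in\AO(G-v_0)$. Let $Y$ be the set of sources of $\gamma$
not adjacent to $v_0$. For a component $M$ of $G[L_1\cup L_2]$ write
\[
a=|M\cap L_1|,\qquad b=|M\cap L_2|,\qquad c=|M\cap Y| .
\]
If $G$ is claw-free, then $M$ is a path or an even cycle, so $b\le a+1$. Put
\[
g(M)=\begin{cases}
q^c\,x^{a-b}\,u^{b-c}&\text{if }b\le a,\\[2pt]
\sum_{k=c}^{a-1}q^ku^{a-k}&\text{if }b=a+1 .
\end{cases}
\]

\begin{proposition}\label{prop:row}
If $G$ is connected, claw-free and not bipartite, then
\begin{equation}\label{eq:row}
\sum_{\substack{k\ge3,\ i,j\ge0\\ k+2i+j=n}}c_{(k,2^i,1^j)}(G)\,q^ir^j
=\sum_{v_0\in V}\ \sum_{\substack{\gamma\in\AO(G-v_0)\\ Y\subseteq L_2}}
\frac1u\prod_Mg(M),
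\end{equation}
and every summand on the right lies in $\mathbb Z_{\ge0}[q,r]$.
\end{proposition}

\begin{proof}
Write $C$ for the left side.

\smallskip
\emph{Step 1: extracting $C$.}
Let $\varepsilon^2=0$, and apply Lemma \ref{lem:spec} with the three parameters
$\alpha,\beta,\varepsilon-1$. Then
\[
\sum_m\varphi(e_m)t^m=(1+rt+qt^2)\Bigl(1+\frac{\varepsilon t}{1-t}\Bigr).
\]
So $\varphi(e_m)=\varepsilon u$ for $m\ge3$, while $\varphi(e_1)\equiv r$ and
$\varphi(e_2)\equiv q$ modulo $\varepsilon$. Since $G$ is not bipartite, $X_G$ vanishes
in two variables, so $c_\lambda=0$ whenever $\lambda_1\le2$. Hence
$\varphi(X_G)=\varepsilon uC$. Also
$J(\varepsilon-1)=I+\varepsilon\sum_{v_0}z_{v_0}I_{N(v_0)}$. Comparing coefficients of
$\varepsilon$ gives
\[
uC=\sum_{v_0\in V}[z^{V\setminus v_0}]\,J(\alpha)J(\beta)\,I_{N(v_0)}/I .
\]

\emph{Step 2: passing to orientations.}
Substitute \eqref{eq:linked} and apply Lemma \ref{lem:two}. We get a sum over linked
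pairs $(A,B)$ in $G-v_0$ and orientations $\gamma'\in\AO(G-v_0-(A\cup B))$. The term is
$h(A,B)$ times a product in which each vertex $v$ of $\gamma'$ has the factor
\[
1+(x-1)\,\one(v\text{ is a sink outside }N(A\cup B))
-\one(v\text{ is a source outside }N(v_0)).
\]
The two events cannot both occur, as $v$ would then be isolated in $G$. So the term
vanishes if $\gamma'$ has a source outside $N(v_0)$. Otherwise it is the same as in the
proof of Proposition \ref{prop:drop}.

Extend $\gamma'$ to $\gamma\in\AO(G-v_0)$ as in that proof. The sources of $\gamma'$
are the sources of $\gamma$ outside $A\cup B$, and $A$ contains no source of $\gamma$.
So the surviving terms are those with $Y\subseteq B$, and
\begin{equation}\label{eq:uC}
uC=\sum_{v_0}\ \sum_{\gamma\in\AO(G-v_0)}\ \sum_{B:\ Y\subseteq B\subseteq L_2}
h(N_\gamma(B),B)\,x^{|L_1|-|N_\gamma(B)|}.
\end{equation}

\emph{Step 3: summing over $B$.}
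Assume $Y\subseteq L_2$, since otherwise the inner sum is empty. The inner sum factors
over the components $M$.

Consider a component $(A_i,B_i)$ of $(N_\gamma(B),B)$ inside $M$. If
$|A_i|-|B_i|\in\{0,1\}$, then $h(A_i,B_i)=q^{|B_i|}x^{|A_i|-|B_i|}$. The only other
possibility is a path with both ends in $B_i$. In that case the vertices of $A_i$
already have degree $2$, and all neighbours of $B_i$ in $L_1$ lie in $A_i$. So the path
is all of $M$, we have $b=a+1$, and $h(A_i,B_i)=-q^a$.

Thus a choice with $|B\cap M|=k$ has weight $q^kx^{a-k}$ if $k\le a$, and weight $-q^a$
if $k=a+1$. Recall that $q+x=u$. If $b\le a$, the sum over
$Y\cap M\subseteq B\cap M\subseteq L_2\cap M$ is $q^cx^{a-b}u^{b-c}=g(M)$. If $b=a+1$,
it is
\[
\frac{q^cu^{a+1-c}-q^{a+1}}{x}-q^a=u\,q^c\,\frac{u^{a-c}-q^{a-c}}{u-q},
\]
which equals $g(M)$ provided that $c\le a$.

The remaining case $c=b=a+1$ cannot occur. In that case every vertex of $M\cap L_2$ is
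a source not adjacent to $v_0$, so all its neighbours in $G$ lie in $M\cap L_1$. Every
vertex of $M\cap L_1$ has two neighbours in $M\cap L_2$, so a neighbour outside $M$
would complete a claw. Then $M$ is a component of $G$ that misses $v_0$, contradicting
connectedness. So \eqref{eq:uC} gives \eqref{eq:row}.

\smallskip
\emph{Step 4: dividing by $u$.}
Suppose $Y=L_2$. Then $L_2$ consists of sources, so $L_3=\varnothing$, and
$(L_1,\,L_2\cup\{v_0\})$ is a bipartition of $G$. This is excluded, so some $M$ has
$c<b$. For this $M$, the quotient $g(M)/u$ is a polynomial in $q,x,u$ with nonnegative
coefficients. The same is true of every $g(M)$. Since $x=1+r$ and $u=1+r+q$, each
summand lies in $\mathbb Z_{\ge0}[q,r]$.
\end{proof}

\section{Negative coefficients, and the proof of Theorem \ref{thm:B}}

\begin{lemma}\label{lem:neg}
For all $a\ge b\ge3$ there is a claw-free graph on $n=a+b$ vertices with
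$c_{(a,b)}<0$.
\end{lemma}

\begin{proof}
Let $\tau(W)$ be the absolute value of the linear coefficient of the chromatic
polynomial of $G[W]$. It is zero if $G[W]$ is disconnected. By
\cite[Theorem 2.6]{St95},
\[
X_G=\sum_{\pi}\ \prod_{W\in\pi}\tau(W)(-1)^{|W|-1}p_{|W|},
\]
summed over set partitions $\pi$ of $V$. Modulo products of three or more elementary
functions, $(-1)^{m-1}p_m\equiv me_m-\frac m2\sum_{i=1}^{m-1}e_ie_{m-i}$. Therefore
\[
\Delta:=(1+\one(a=b))\,c_{(a,b)}
=ab\sum_{|W|=b}\tau(W)\tau(V\setminus W)-n\,\tau(V).
\]

Take $m$ disjoint paths, called legs, with $l_1,\dots,l_m\le b-1$ vertices and
$\sum l_i=n$. Choose one end of each leg and join these ends into a clique. This graph
is claw-free.

Suppose that $|W|=b$ and that $W$ and $V\setminus W$ are both connected. Each is larger
than any leg, so each meets the clique. Hence each is a union of whole legs. A union of
$j$ legs has $\tau=(j-1)!$, so
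\[
\Delta=ab\sum_{\substack{S\subseteq\{1,\dots,m\}\\ \sum_{i\in S}l_i=b}}
(|S|-1)!\,(m-|S|-1)!\;-\;n\,(m-1)! .
\]
If every two legs have more than $b$ vertices in total, the sum is empty and
$\Delta<0$.

Write $n=k(b-1)+\rho$ with $0\le\rho\le b-2$. If $\rho=1$ then $k\ge3$, because
$n\ge2b$.
\begin{itemize}
\item If $\rho\ne1$, take $k$ legs of size $b-1$, and one of size $\rho$ if $\rho>0$.
The sum is empty.
\item If $\rho=1$ and $b\ge5$, take $k-2$ legs of size $b-1$ and legs of sizes
$b-2,b-2,3$. The sum is empty.
\item If $\rho=1$ and $b=4$, take $k-1$ legs of size $3$ and two of size $2$. Then
$a=3(k-1)$ and $\Delta=(k-1)!\,(12-nk)<0$.
\item If $\rho=1$ and $b=3$, take $k$ legs of size $2$ and one of size $1$. Then
$a=2(k-1)$ and $\Delta=k!\,(6-n)<0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(a) Let $\lambda_2\le2$. The function $X_G$ is multiplicative over components, and any
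partition formed from some of the parts of $\lambda$ also has second part at most $2$.
So we may assume that $G$ is connected. If $G$ is bipartite, it is a path or a cycle,
and these are $e$-positive \cite[Propositions 5.3 and 5.4]{St95}. Otherwise
$c_\lambda=0$ when $\lambda_1\le2$, and Proposition \ref{prop:row} gives
$c_\lambda\ge0$ when $\lambda_1\ge3$.

Now let $\lambda_2\ge3$, and let $H$ be the graph of Lemma \ref{lem:neg} for
$(\lambda_1,\lambda_2)$. As in \cite{Kr}, add disjoint cliques of sizes
$\lambda_3,\lambda_4,\dots$. The result is claw-free. Since $X_{K_m}=m!\,e_m$, it has
$c_\lambda=c_{(\lambda_1,\lambda_2)}(H)\prod_{i\ge3}\lambda_i!<0$.

(b) If $\nu$ has at most two parts, then $\sigma_\nu(G)$ is a sum of coefficients of
$F_G$, and these are nonnegative by Theorem \ref{thm:C}. If $\nu_3=1$, then every
$\lambda$ occurring in $\sigma_\nu$ has $\lambda_2\le2$, and (a) applies. If
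$\nu_3\ge2$, then $\nu'_2\ge3$. By (a), some claw-free $G$ on $|\nu|$ vertices has
$\sigma_\nu(G)=c_{\nu'}(G)<0$.

(c) By \eqref{eq:peel},
$\sigma_{\mu,\nu}(G)=\sum_{(S_i)\in\mathcal S}\sigma_\nu(G-\bigcup S_i)$. Induced
subgraphs of $G$ are claw-free, so (b) applies to each term.
\end{proof}

\section{The Crew--Zhang conjecture}\label{sec:conj}

We restate the conjecture of \cite[\S4.1]{CZ}. A positive integer $m$ is
\emph{$s$-allowable} in $G$ if it has the following property. For every linked pair
with components $(A_1,B_1),\dots,(A_k,B_k)$, and all positive integers $m_i$ with
$m_1+\dots+m_k=m$, no $m_i$ lies strictly between $w(A_i)$ and $w(B_i)$.

For $\gamma\in\AO(G)$, an \emph{admissible weight map} consists of two sets of choices.
\begin{enumerate}
\item For each $v\in L_1$, choose a nonempty $S_v\subseteq\mathbb Z/w(v)$. Put
\[
D=\{v\in L_1:|S_v|=w(v)\},\qquad L'=\{v\in L_2:N_\gamma(\{v\})\subseteq D\}.
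\]
\item For each component $M$ of $G[D\cup L']$ that meets $L'$, choose a nonempty
$B_M\subseteq M\cap L'$. Then choose a nonempty subset $T_M$ of a fixed set of size
$\min\{w(B_M),w(N_\gamma(B_M))\}$.
\end{enumerate}
Components that miss $L'$ require no choice, as in the examples of \cite{CZ}. The map
has signed weight
\[
\prod_{v\in L_1}(-1)^{|S_v|-1}x^{|S_v|}y^{\mathrm{arc}(S_v)}\
\prod_M(-1)^{|T_M|-|B_M|}y^{|T_M|}.
\]
Let $\CZ_G$ be the sum of these weights over all $\gamma$ and all admissible maps. The
conjecture asserts that $[x^my^j]F_G=[x^my^j]\CZ_G$ whenever $m$ is $s$-allowable.

\begin{proof}[Proof of Theorem \ref{thm:D}]
\emph{The positive part.}
Write $\psi_k=(-1)^{k-1}x^k+\psi_k^\circ$. For $D\subseteq L_1$ put
\[
\Psi_D=\prod_{v\in D}(-1)^{w(v)-1}x^{w(v)}\prod_{v\in L_1\setminus D}\psi^\circ_{w(v)} .
\]
Sum over the sets $S_v$ using \eqref{eq:neck}, and over the sets $T_M$ using the
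binomial theorem. Since $\sum_{B\subseteq M\cap L'}(-1)^{|B|}=0$ when $M$ meets $L'$,
we obtain
\begin{equation}\label{eq:CZ}
\CZ_G=\sum_\gamma\sum_{D\subseteq L_1}\Psi_D\prod_M\ \sum_{B\subseteq M\cap L'}
(-1)^{|B|}(1-y)^{\min\{w(B),\,w(N_\gamma(B))\}} .
\end{equation}

Assume that $1,\dots,m$ are $s$-allowable. Then every connected linked pair satisfies
\begin{equation}\label{eq:bal}
|w(A)-w(B)|\ge2\quad\Longrightarrow\quad\min\{w(A),w(B)\}\ge m .
\end{equation}
Otherwise $1+\min\{w(A),w(B)\}$ would be at most $m$ and not $s$-allowable.

We work in $\mathbb Z[x,y]$ modulo $x^{m+1}$. Note that $q=(-x)(1-y)$, that
$\psi_1^\circ=0$, and that $x$ divides every $\psi_k^\circ$. By \eqref{eq:bal} we may
therefore replace $-\psi_k$ by $(-x)^k$ in the definition of $h$. This gives
\[
h(A,B)\equiv(-1)^{|B|}(1-y)^{\sum_i\min\{w(A_i),w(B_i)\}}
\prod_{v\in A}(-1)^{w(v)-1}x^{w(v)} .
\]
Substitute this in Proposition \ref{prop:drop}, and split each remaining $\psi_{w(v)}$
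into its two summands. Let $D$ consist of $N_\gamma(B)$ and the sinks at which the
first summand is chosen. The result is the right side of \eqref{eq:CZ}, except that
each exponent $\min\{w(B),w(N_\gamma(B))\}$ is replaced by
$\sum_i\min\{w(A_i),w(B_i)\}$, where $(A_i,B_i)$ are the components of
$(N_\gamma(B),B)$.

Terms with $w(D)>m$ vanish modulo $x^{m+1}$. So it suffices to show that the two
exponents agree when $w(D)\le m$ and $B\subseteq M\cap L'$. This is clear if there is
at most one component. Otherwise $w(A_i)<m$ for each $i$, and $A_i\cup B_i\ne M$. The
graph $M$ is connected, and all neighbours of $B_i$ in $M$ lie in $A_i$. So some
$v\in(M\cap L')\setminus B_i$ is adjacent to $A_i$. Applying \eqref{eq:bal} to
$(A_i,B_i\cup\{v\})$ gives $w(B_i)+w(v)\le w(A_i)+1$, and hence $w(B_i)\le w(A_i)$.
Both exponents then equal $w(B)$.

Thus $F_G\equiv\CZ_G\pmod{x^{m+1}}$. In a claw-free graph the two sides of a connected
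linked pair differ in size by at most $1$. So every $m$ is $s$-allowable, and
$F_G=\CZ_G$.

\smallskip
\emph{A counterexample.}
Let $G$ be the unweighted graph formed by a triangle $abc$, two leaves $a_1,a_2$
attached to $a$, and one leaf $b_1$ attached to $b$.

The only connected induced bipartite subgraphs whose sides differ in size by at least
$2$ are the two claws centred at $a$. Their sides have sizes $1$ and $3$. The vertex
$a$ is adjacent to every other vertex except $b_1$, so a linked pair with such a
component has no other component. Hence $3$ is $s$-allowable.

Colouring the triangle first, we find in three variables
\[
X_G(\xi_1,\xi_2,\xi_3)=e_3\sum_{(i,j,k)}(\xi_j+\xi_k)^2(\xi_i+\xi_k)
=e_3\,(2e_1^3-e_2e_1+3e_3),
\]
where $(i,j,k)$ runs over the permutations of $(1,2,3)$. So
$[x^3y^2]F_G=\sigma_{3,2}(G)=c_{(3,2,1)}(G)=-1$.

In \eqref{eq:CZ} only $D=L_1$ contributes, since $G$ is unweighted. An orientation
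contributing to $x^3y^2$ must have $|L_1|=3$ and $|L_2|\ge2$. The triangle occupies
three levels, so two leaves lie in $L_1$ and one lies in $L_2$. If the leaf in $L_2$
were attached to $a$, then $a\in L_1$ and both its leaves would lie in $L_2$. Hence
$L_1=\{b,a_1,a_2\}$, and $L_2$ is $\{b_1,a\}$ or $\{b_1,c\}$.

In both cases $L_2$ lies in a single component $M$, and only $B=L_2$ can produce $y^2$.
In the first case $|N_\gamma(B)|=3$ and the contribution is $1$. In the second case
$|N_\gamma(B)|=1$ and the contribution is $0$. So $[x^3y^2]\CZ_G=1\ne-1$.
\end{proof}

\end{document}
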